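\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{ytableau}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the convexity criterion for Demazure tableau sets, skips in keys}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lambda$ be a partition with at most $n$ parts, and let $\pi$ be a permutation of $\{1,\ldots,n\}$ that indexes a type A Demazure character (key polynomial) for $\lambda$. Proctor and Willis proved that three conditions are equivalent: the Demazure tableaux for $\pi$ form a convex polytope, they fill the principal ideal generated by the key of $\pi$, and $\pi$ avoids 312 in the parabolic sense. We give a short proof for all $\lambda$ that starts from the definitions. A 312 pattern amounts to a ``skip'' in the key: some row jumps over a value that is absent from the column at which the jump starts. A non-Demazure tableau in the ideal exhibits a skip at once. Conversely, any skip gives an explicit line segment of tableaux whose two ends are Demazure and which passes through a tableau that is not.
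\end{abstract}

\noindent\textbf{MSC Codes.} 05E10, 05A05, 14M15, 52B12

\section{Introduction}

This note gives a simpler proof of the main theorem of Proctor and Willis \cite{PW2}. Only the definition of a semistandard tableau is presumed. The citations supply context and credit, and no cited result is used in a proof.

Fix $n \geq 1$ and a partition $\lambda$ with at most $n$ parts. The Demazure characters for $\lambda$ are indexed by the ``$\lambda$-permutations'' $\pi$, and each such $\pi$ determines a tableau $Y_\lambda(\pi)$ called its key. Lascoux and Sch\"utzenberger \cite{LS} expressed the character as a sum of weight monomials over the set $\mathcal{D}_\lambda(\pi)$ of tableaux whose right keys are entrywise at most $Y_\lambda(\pi)$; see also Theorem 1 of \cite{RS}. This set lies in the principal ideal $[Y_\lambda(\pi)]$ of all tableaux that are entrywise at most $Y_\lambda(\pi)$. The theorem in question is Corollary 7.2 of \cite{PW2}: \emph{The set $\mathcal{D}_\lambda(\pi)$ is a convex polytope exactly when it equals $[Y_\lambda(\pi)]$, and this happens exactly when $\pi$ is $\lambda$-312-avoiding.}

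Reiner and Shimozono \cite{RS} and Postnikov and Stanley \cite{PS} had studied when a Demazure character is a flagged Schur function. Proctor and Willis used their theorem in \cite{PW3} to lift those coincidences to sets of tableaux. The staircase shape was settled first, in the thesis of Willis \cite{Wi1}. Related questions arise in standard monomial theory. Huneke and Lakshmibai \cite{HL} characterized Kempf varieties by means of standard monomials, and Clarke and Mohammadi proved a two column standardness statement for 312-free permutations in Lemma 6.13 of \cite{CM}. The only earlier proof that we know of the whole theorem is that of Proctor and Willis.

Their proof of sufficiency passes through rightmost clump deleting chains and gapless keys, and it calls upon two results of \cite{PW1}. Their proof of necessity selects a 312 pattern by a succession of extremal choices, derives four prohibitions, and forms two auxiliary permutations. Here both directions are read from one condition on two adjacent boxes of the key, the presence of a ``skip''. For sufficiency, a single chain of inequalities locates a skip. For necessity, any skip will do, and the tableaux needed are given by a formula. We keep the scanning method of Willis \cite{Wi2} and the plan, due to \cite{PW2}, of joining two keys by a line segment.

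Section 2 fixes notation, and Section 3 translates 312 patterns into skips. Sections 4 and 5 prove the two directions, and the full theorem is Corollary \ref{main}. Section 6 records more precisely what is owed to earlier work.

\section{Permutations, tableaux, keys}

Intervals such as $[x,z]$ and $(x,z]$ consist of integers, and $[n] := [1,n]$. As in \cite{PW2}, a \emph{convex polytope} in $\mathbb{Z}^N$ is the set of integer points that satisfy finitely many given linear inequalities. If two points belong to such a set, then so does each integer point of the line segment between them.

Let $R = \{q_1 < \cdots < q_r\} \subseteq [n-1]$, and put $q_0 := 0$ and $q_{r+1} := n$. An \emph{$R$-permutation} is a permutation $\pi = (\pi_1,\ldots,\pi_n)$ of $[n]$ that increases on each block of indices $(q_{h-1},q_h]$. It is \emph{$R$-312-containing} if $\pi_b < \pi_c < \pi_a$ for some $h \in [r-1]$ and some indices $a \leq q_h < b \leq q_{h+1} < c$. Otherwise it is \emph{$R$-312-avoiding}.

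Fix a partition $\lambda = (\lambda_1 \geq \cdots \geq \lambda_n \geq 0)$ with $|\lambda|$ boxes and column lengths $\zeta_1 \geq \cdots \geq \zeta_{\lambda_1}$. From now on $R$ is the set of column lengths that are less than $n$, and the prefix `$R$-' is written `$\lambda$-'. The box in column $j$ and row $i$ is $(j,i)$. A \emph{tableau} has values in $[n]$ that increase strictly down the columns and weakly along the rows. The $j$th column of a tableau $T$ is $T_j$, and its value in row $i$ is $T_j(i)$. We also regard $T_j$ as a set of values. The tableaux of shape $\lambda$ form a set $\mathcal{T}_\lambda \subseteq \mathbb{Z}^{|\lambda|}$, which is ordered entrywise. Each principal ideal $[Y] := \{T \in \mathcal{T}_\lambda : T \leq Y\}$ is defined by linear inequalities, so it is a convex polytope.

A tableau $T$ is a \emph{key} if $T_1 \supseteq T_2 \supseteq \cdots$. The \emph{key $Y_\lambda(\pi)$ of a $\lambda$-permutation $\pi$} has the values $\pi_1,\ldots,\pi_{\zeta_j}$, sorted, in its $j$th column. For the rest of the paper we fix a $\lambda$-permutation $\pi$ and write $Y := Y_\lambda(\pi)$.

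\section{Skips, 312 patterns}

We show that 312-containment is visible in two adjacent boxes of $Y$. Let $(l,i)$ and $(l+1,i)$ be boxes of $\lambda$, and let $v \in [n]$. We say that $Y$ \emph{skips $v$ at $(l,i)$} if
\[
Y_l(i) < v < Y_{l+1}(i) \qquad \text{and} \qquad v \notin Y_l .
\]

\begin{prop}\label{skip}
The $\lambda$-permutation $\pi$ is $\lambda$-312-containing if and only if $Y$ has a skip.
\end{prop}

\begin{proof}
The pairs $(q_{h+1},q_h)$ for $h \in [r-1]$ are the pairs $(\zeta_l,\zeta_{l+1})$ with $n > \zeta_l > \zeta_{l+1}$. Hence $\pi$ is $\lambda$-312-containing exactly when for some $l < \lambda_1$ there are values $u < v < w$ in $[n]$ with
\[
u \in Y_l \setminus Y_{l+1}, \qquad v \notin Y_l, \qquad w \in Y_{l+1}.
\]
(The existence of $u$ and $v$ forces $n > \zeta_l > \zeta_{l+1}$.) Fix $l$ and $v \notin Y_l$, so that $v \notin Y_{l+1}$ as well. Let $k$ and $k'$ count the values less than $v$ in $Y_l$ and in $Y_{l+1}$. Since $Y_{l+1} \subseteq Y_l$, a suitable $u$ exists exactly when $k' < k$. A suitable $w$ exists exactly when $k' < \zeta_{l+1}$. So both exist exactly when some row $i \leq \zeta_{l+1}$ has $k' < i \leq k$. These last inequalities say that $Y_l(i) < v < Y_{l+1}(i)$.
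\end{proof}

\section{Sufficient condition for convexity}

After recalling the definition of $\mathcal{D}_\lambda(\pi)$, we show that a tableau in $[Y] \setminus \mathcal{D}_\lambda(\pi)$ produces a skip.

Let $U$ be a nonempty tableau. Read the bottom values of its columns from left to right, and select each one that is at least as large as all of its predecessors. The selected values form the ``earliest weakly increasing subsequence'' of \cite{Wi2}. A \emph{pass} over $U$ deletes their boxes and outputs the last of them. This output is the largest value in $U$. If a column loses its bottom box and the next column has the same length, then the row condition makes that column lose its bottom box too. So a pass leaves a tableau.

Let $T \in \mathcal{T}_\lambda$. Column $l$ of its \emph{scanning tableau} $S := S(T)$ is found as follows. Let $U^{\zeta_l}$ consist of the columns $T_l, T_{l+1}, \ldots$. For $k = \zeta_l, \ldots, 2, 1$, make a pass over $U^k$, call its output $S_l(k)$, and call what is left $U^{k-1}$. The set of \emph{Demazure tableaux} is defined in \cite{PW1,PW2} to be
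\[
\mathcal{D}_\lambda(\pi) := \{ T \in \mathcal{T}_\lambda : S(T) \leq Y \}.
\]
Theorem 4.5 of \cite{Wi2} states that $S(T)$ is the right key of $T$, and so this is the set described in the introduction.

\begin{lem}\label{scan}
Let $T \in \mathcal{T}_\lambda$, set $S := S(T)$, and let $(l,k)$ be a box of $\lambda$.

\noindent (i) One has $S_l(k) = T_j(i)$ for some $j \geq l$ and $i \leq k$.

\noindent (ii) The column $S_l$ is strictly increasing.

\noindent (iii) If $v$ occurs in one of $T_l, T_{l+1}, \ldots$ and $v < T_l(p)$ for all $p \in (k,\zeta_l]$, then $S_l(k) \geq v$.

\noindent (iv) One has $T \leq S$, with equality when $T$ is a key.
\end{lem}

\begin{proof}
Every pass shortens the first column by one box. So the first column of $U^k$ is $T_l(1), \ldots, T_l(k)$, and $U^k$ lies in the top $k$ rows. Since $S_l(k)$ is the largest value in $U^k$, Part (i) follows. Each copy of this largest value is at the bottom of its column, and hence is deleted by the pass over $U^k$. This gives (ii). The pass over $U^p$ deletes no value less than $T_l(p)$. So the value $v$ of (iii) is still present in $U^k$, which gives (iii). Take $v := T_l(k)$ in (iii) to get $T \leq S$. If $T$ is a key, then by (i) and (ii) the column $S_l$ is an increasing list of $\zeta_l$ elements of $T_l$. Thus $S_l = T_l$.
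\end{proof}

\noindent By Part (iv), the set $\mathcal{D}_\lambda(\pi)$ is contained in $[Y]$ and contains every key in $[Y]$.

\begin{thm}\label{suff}
If $\pi$ is $\lambda$-312-avoiding, then $\mathcal{D}_\lambda(\pi) = [Y]$.
\end{thm}

\begin{proof}
Suppose that some $T \in [Y]$ has $S := S(T) \nleq Y$. Take a box $(l,k)$ with $v := S_l(k) > Y_l(k)$ that is lowest in its column. If $k < \zeta_l$, then Lemma \ref{scan}(ii) gives $v < S_l(k+1) \leq Y_l(k+1)$. So $v \notin Y_l$, whether or not $k < \zeta_l$. Since $Y$ is a key, $v$ occurs in none of $Y_l, Y_{l+1}, \ldots$. By Lemma \ref{scan}(i) there are $j \geq l$ and $i \leq k$ with
\[
Y_l(i) \;\leq\; Y_l(k) \;<\; v \;=\; T_j(i) \;\leq\; Y_j(i).
\]
Thus between columns $l$ and $j$, row $i$ of $Y$ goes from below $v$ to above $v$ without taking the value $v$. The step at which it does so is a skip. By Proposition \ref{skip}, $\pi$ is $\lambda$-312-containing.
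\end{proof}

\section{Necessary condition for convexity}

To each pair of adjacent boxes in a row we attach a line segment in $[Y]$, and we determine which of its tableaux are Demazure. A skip then leaves a hole in one of these segments.

Let $(l,i)$ and $(l+1,i)$ be boxes of $\lambda$. Set $x := Y_l(i)$ and $z := Y_{l+1}(i)$. For $t \in [x,z]$, splice the top of $Y_l$ to the bottom of $Y_{l+1}$ to form the column
\[
C^t := \big( Y_l(1), \ldots, Y_l(i-1),\; t,\; Y_{l+1}(i+1), \ldots, Y_{l+1}(\zeta_{l+1}) \big).
\]
Define a filling $T^t$ of $\lambda$ by
\[
T^t_j(p) := \begin{cases} Y_j(p) & \text{if } j \leq l, \\ C^t(p) & \text{if } j > l. \end{cases}
\]

\begin{prop}\label{segment}
For each $t \in [x,z]$ one has $T^t \in [Y]$. Moreover, $T^t \in \mathcal{D}_\lambda(\pi)$ if and only if $t \in Y_l$.
\end{prop}

\begin{proof}
The column $C^t$ is strictly increasing, since $Y_l(i) \leq t \leq Y_{l+1}(i)$. Also $Y_l(p) \leq C^t(p) \leq Y_{l+1}(p)$ for all $p \leq \zeta_{l+1}$, and the rows of $T^t$ are constant from column $l+1$ onward. So $T^t$ is a tableau and $T^t \leq Y$.

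Suppose $t \in Y_l$. Then $C^t \subseteq Y_l$, and the later columns of $T^t$ are initial segments of $C^t$. So $T^t$ is a key in $[Y]$, and hence $T^t \in \mathcal{D}_\lambda(\pi)$.

Suppose $t \notin Y_l$. Let $k \geq i$ be the number of values in $Y_l$ that are less than $t$. The values below row $k$ in $T^t_l = Y_l$ exceed $t$, and $t$ occurs in $T^t_{l+1}$. By Lemma \ref{scan}(iii), the scanning tableau $S$ of $T^t$ has $S_l(k) \geq t > Y_l(k)$. So $T^t \notin \mathcal{D}_\lambda(\pi)$.
\end{proof}

\begin{thm}\label{nec}
If $\mathcal{D}_\lambda(\pi)$ is a convex polytope in $\mathbb{Z}^{|\lambda|}$, then $\pi$ is $\lambda$-312-avoiding.
\end{thm}

\begin{proof}
Suppose that $\pi$ is $\lambda$-312-containing. By Proposition \ref{skip}, $Y$ skips some $v$ at some $(l,i)$. Form the tableaux $T^t$ for this box. They depend affinely on $t$, and $x < v < z$. So $T^v$ is an integer point on the segment from $T^x$ to $T^z$. Here $x \in Y_l$ and $z \in Y_{l+1} \subseteq Y_l$, while $v \notin Y_l$. By Proposition \ref{segment}, the set $\mathcal{D}_\lambda(\pi)$ contains $T^x$ and $T^z$ but not $T^v$. Hence it is not a convex polytope.
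\end{proof}

For an illustration take $\pi = (4,8;9;2,3;1,5;6,7)$, the example used in Section 7 of \cite{PW2}, with column lengths $7,5,3,2$. Its key skips $5$ at $(2,2)$, where $x = 3$ and $z = 8$:
\[
\ytableausetup{boxsize=1.3em, centertableaux}
Y = \begin{ytableau}
1 & 2 & 4 & 4\\
2 & 3 & 8 & 8\\
3 & 4 & 9\\
4 & 8\\
5 & 9\\
8\\
9
\end{ytableau}
\qquad\qquad
T^t = \begin{ytableau}
1 & 2 & 2 & 2\\
2 & 3 & t & t\\
3 & 4 & 9\\
4 & 8\\
5 & 9\\
8\\
9
\end{ytableau}
\]
Both $T^3$ and $T^8$ are keys in $[Y]$. The second column of $S(T^5)$ is $(2,3,5,8,9)$, which exceeds $Y_2$ in row 3.

Since $[Y]$ is a convex polytope, Theorems \ref{suff} and \ref{nec} close a cycle of implications. Together with Proposition \ref{skip}, they give the theorem of Proctor and Willis with one further equivalent condition:

\begin{cor}\label{main}
Let $\lambda$ be any partition with at most $n$ parts, and let $\pi$ be any $\lambda$-permutation. The following are equivalent:

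\noindent (i) The $\lambda$-permutation $\pi$ is $\lambda$-312-avoiding.

\noindent (ii) The set $\mathcal{D}_\lambda(\pi)$ equals the principal ideal $[Y_\lambda(\pi)]$.

\noindent (iii) The set $\mathcal{D}_\lambda(\pi)$ is a convex polytope in $\mathbb{Z}^{|\lambda|}$.

\noindent (iv) The key $Y_\lambda(\pi)$ has no skip.
\end{cor}

\section{Connections to earlier proofs}

The properties of scanning in Lemma \ref{scan} are not claimed to be new. The description of $S_l(k)$ as a largest remaining value is Lemma 4.1 of \cite{PW1}, and Parts (ii) and (iv) are contained in Fact 6.1 of \cite{PW2}. We proved them above so that the whole argument would be in view. Other descriptions of the right key have been given by Kushwaha, Raghavan, and Viswanath \cite{KRV} and by Lapointe and Pena \cite{LP}.

By Proposition \ref{skip} and Theorem 5.2(ii) of \cite{PW2}, the keys without skips are the gapless keys of that paper. The proof of Proposition 6.2 there examines an extremal offending box, as our proof of Theorem \ref{suff} does. It uses a case analysis to show that a column of a gapless key contains a certain interval. Stating the pattern condition along a single row removes that case analysis. Comparing $S(T)$ directly with $Y$ removes the need for the membership criterion in Theorem 5.1 of \cite{PW1}.

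The proof of Theorem 7.1 of \cite{PW2} also places a non-Demazure tableau between two keys. There the keys are reached by transposing entries of $\pi$, and the extremal choices ensure that re-sorting the columns for the second transposition does not move the other values. The spliced column $C^t$ is sorted from the start, and copying it to the right keeps the later columns nested. This is why Proposition \ref{segment} holds for every pair of adjacent boxes, with no choices to be made.

\end{document}
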